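\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\F}{\mathcal F}
\newcommand{\cD}{\mathcal D}
\newcommand{\fM}{\mathfrak M}
\newcommand{\bS}{{\boldsymbol S}}
\newcommand{\OL}{{\rm OL}}
\newcommand{\ri}{{\rm i}}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\trace}{\operatorname{trace}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\const}{\operatorname{const}}
\newcommand{\Pf}{{\bf Proof. }}
\newcommand{\bl}{$\blacksquare$}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{The Koplienko--Neidhardt trace formulae for an individual perturbation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Peller proved the trace formulae of Koplienko and Neidhardt for functions $f$ in $B^2_{\infty1}$ and perturbations $K$ in $\bS_2$. We replace these two hypotheses by one exact condition on the pair $(f,K)$. The supremum of the trace norm of the remainder over all unperturbed operators is comparable with $\sum_n\Omega_f(s_n(K))$, where $\Omega_f$ is built from the scalar Taylor remainder of $f$. The trace formulae extend to all pairs for which this sum is finite. We also find the exact class of admissible perturbations for every modulus of continuity of $f'$.
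\end{abstract}

\maketitle

\section{\bf Introduction}

A trace formula describes the effect of a perturbation on functions of an operator by means of a single scalar function. The oldest one is the Lifshits--Krein formula \cite{Kr}: for self-adjoint $A$ and $K$ with $K$ in the trace class $\bS_1$, there is $\xi\in L^1(\R)$ such that
\begin{equation}\label{LK}
\trace\big(f(A+K)-f(A)\big)=\int_\R f'\xi\,dx.
\end{equation}
By \cite{Pe3}, it holds for all such $A$ and $K$ precisely when $f$ is operator Lipschitz. The unitary analogue of this result is in \cite{AP4}.

For $K$ in the Hilbert--Schmidt class $\bS_2$, Koplienko \cite{Ko} studied the remainder
\begin{equation}\label{rem}
R(f,A,K)=f(A+K)-f(A)-\frac d{ds}f(A+sK)\Big|_{s=0}.
\end{equation}
He constructed $\eta\in L^1(\R)$ such that for bounded rational $f$,
\begin{equation}\label{Kop}
\trace R(f,A,K)=\int_\R f''\eta\,dx.
\end{equation}
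Neidhardt \cite{N} did the same for a unitary operator $U$ and the remainder
$$
R_\T(\f,U,K)=\f(e^{\ri K}U)-\f(U)-\frac d{ds}\f(e^{\ri sK}U)\Big|_{s=0}.
$$
For smooth $\f$ on $\T$ his formula, again with an integrable $\eta$, reads
\begin{equation}\label{Nei}
\trace R_\T(\f,U,K)=\int_0^{2\pi}f''\eta\,dx,\qquad f(x)=\f(e^{\ri x}).
\end{equation}

Peller \cite{Pe2} extended both formulae to the Besov class $B^2_{\infty1}$ and asked whether the remainders are of trace class whenever $f''$ is bounded and continuous. Counterexamples were found in \cite{C1} and \cite{C2}. Coine, Le Merdy, Skripka and Sukochev \cite{CLSS} proved \eqref{Kop} for $C^2$ functions whose second divided difference has a Hilbert space factorization. Chattopadhyay, Coine, Giri and Pradhan \cite{CCGP} enlarged this class and treated \eqref{Nei} as well. These theorems deal with all of $\bS_2$ at once, and they require a bounded second derivative.

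In this paper we fix both the function and the perturbation. Put
\begin{equation}\label{Om}
\Omega_f(\delta)=\delta^2\sup_{y\in\R}
\left\|\frac{f(x)-f(y)-f'(y)(x-y)}{x-y+\ri\delta}\right\|_{\OL},\qquad\delta>0,
\end{equation}
and $\Omega_f(0)=0$. The operator Lipschitz seminorm is taken in the variable $x$. Our main result, proved in \S\,3, is the estimate
\begin{equation}\label{main}
\sup_A\|R(f,A,K)\|_{\bS_1}\asymp\sum_{n\ge1}\Omega_f\big(s_n(K)\big)
\end{equation}
with absolute constants, where the $s_n(K)$ are the singular values of $K$. If the series converges, then \eqref{Kop} holds for every $A$. Since $f''$ may now be a distribution, the integral is in general understood as a limit over mollifications of $f$. If the series diverges and $K$ has infinite rank, then $R(f,A,K)\notin\bS_1$ for some $A$. In \S\,4 we prove the same for unitary operators.

Thus we obtain the maximal class of functions for each perturbation of infinite rank, and hence for each ideal in $\bS_2$ larger than the finite rank operators. The hypotheses of \cite{Pe2}, \cite{CLSS} and \cite{CCGP} all fall under the extreme case $\Omega_f(\delta)=O(\delta^2)$. At the other extreme, for periodic $f$ and nonzero $K\in\bS_1$, the series converges exactly when $f$ is operator Lipschitz. So any criterion of this kind has to involve operator Lipschitz functions.

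In \S\,5 we make the criterion explicit for smoothness classes. A perturbation of infinite rank is admissible for all $f$ whose derivative has modulus of continuity $\omega$ if and only if $\sum_n\omega^\#(s_n(K))<\infty$, where
\begin{equation}\label{sharp}
\omega^\#(\delta)=\delta\int_0^\delta\frac{\omega(t)}t\,dt
+\delta^2\sup_{t\ge\delta}\frac{\omega(t)}t\log\Big(2+\log\frac t\delta\Big).
\end{equation}
We also show that for $1<p<2$ the maximal class on $\T$ for $\bS_p$ consists of the functions whose derivative is H\"older of order $p-1$.

The proof of \eqref{main} has two parts. First we show that $\Omega_f$ measures the remainder on rank one perturbations, and that $\Omega_f(\delta)/\delta$ is equivalent to a $K$-functional. Then we pass to arbitrary $K$ by the discretization used in the theory of $K$-divisibility \cite{BK}, \cite{Cw}. The idea of freezing the middle variable in a second divided difference comes from \cite{C1}. Schatten class estimates for differences of H\"older--Zygmund functions of operators go back to \cite{AP1}. The double logarithm in \eqref{sharp} has the same origin as the one found for the function $|x|$ in \cite{AP2}.

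\section{\bf Preliminaries}

Unless we speak of matrices, operators act on a separable infinite-dimensional Hilbert space. The letters $A$ and $K$ denote self-adjoint operators, $A$ possibly unbounded, and $P$ denotes a rank one orthogonal projection. The constants in $\lesssim$ and $\asymp$ are absolute. We write $\Delta_tf(x)=f(x+t)-f(x)$, $\F f(\xi)=\int f(x)e^{-\ri\xi x}dx$, and
$$
T_yf(x)=f(x)-f(y)-f'(y)(x-y).
$$
The first divided difference is $\breve f(x,z)=(f(x)-f(z))/(x-z)$, with $\breve f(x,x)=f'(x)$. The second one is denoted by $f^{[2]}$.

\medskip

{\bf Schur multipliers.} For a function $\Phi$ on $X\times Z$, put
$$
\|\Phi\|_\fM=\sup\big\|\{u_j\Phi(x_j,z_k)v_k\}_{j,k}\big\|_{\bS_1},
$$
the supremum being over finite families of points and unit vectors $u,v$. This is a Banach algebra norm. It dominates the uniform norm and equals it for functions of one variable. If $\Phi$ is supported on rectangles $X_i\times Z_i$ with disjoint $X_i$ and disjoint $Z_i$, its norm is the supremum of the norms on the rectangles. The indicator of $\{j\ge k\}$ on $\{1,\dots,n\}^2$ has norm $\lesssim\log(n+1)$. If $X=Z$, the restriction $z_j=x_j$, $v_j=\bar u_j$ costs at most a factor $2$; to see this, pass to the vector $(|u_j|^2+|v_j|^2)^{1/2}$.

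\medskip

{\bf Operator Lipschitz functions.} The following facts can be found in \cite{AP3} and \cite{Pe3}. The seminorm $\|h\|_\OL$ is the best constant in the inequality $\|h(A)-h(B)\|\le C\|A-B\|$ for Hermitian matrices. It is lower semicontinuous under pointwise convergence. Functions in $\OL$ are differentiable, and $\|h\|_\OL=\|\breve h\|_\fM$ for differentiable $h$. For $h\in\OL$ there are continuous $a_n,b_n$ with
\begin{equation}\label{fact}
\breve h(x,z)=\sum_na_n(x)b_n(z),\qquad\sum_n|a_n|^2\le\|h\|_\OL,\quad\sum_n|b_n|^2\le\|h\|_\OL.
\end{equation}
Put $Dh(A)K=\iint\breve h(x,z)\,dE_A(x)K\,dE_A(z)$. For $K\in\bS_1$,
\begin{equation}\label{OL}
\|h(A+K)-h(A)\|_{\bS_1}\le\|h\|_\OL\|K\|_{\bS_1},\qquad
\|Dh(A)K\|_{\bS_1}\le\|h\|_\OL\|K\|_{\bS_1},
\end{equation}
and $\trace Dh(A)K=\trace h'(A)K$. The analogous facts hold on $\T$. By the Besov class theorem of \cite{Pe1}, bounded continuous functions satisfy
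\begin{equation}\label{bes}
\|h\|_\OL\lesssim\int_0^\infty\|\Delta_t^2h\|_\infty\frac{dt}{t^2},
\quad\mbox{and so}\quad\|h\|_\OL\lesssim\|h\|_\infty+\|h''\|_\infty.
\end{equation}

We write $\|h\|_{\OL(J)}$ for the multiplier norm of $\breve h$ on $J\times J$. If $u(y)=0$ and $G(x)=u(x)/(x-y+\ri)$, then
\begin{equation}\label{leib}
\breve u(x,z)=(x-y+\ri)\breve G(x,z)+G(z).
\end{equation}
Consequently,
\begin{equation}\label{div}
\|G\|_\OL\le2\|u\|_\OL\quad\mbox{and}\quad\|u\|_{\OL([y-1,y+1])}\le3\|G\|_\OL.
\end{equation}
After a dilation the second inequality gives
\begin{equation}\label{loc}
\delta\|T_yf\|_{\OL([y-\delta,y+\delta])}\le3\Omega_f(\delta).
\end{equation}

\begin{lem}\label{glue}
For differentiable $h$,
$$
\|h\|_\OL\lesssim\|h\|_\infty+\sup_y\|h\|_{\OL([y-1,y+1])}.
$$
\end{lem}

\Pf Take a real $\theta\in C_c^\infty(-1,1)$ with $\int\theta^2=1$ and put $\Lambda(x-z)=\int\theta(x-y)\theta(z-y)\,dy$. By the Cauchy--Schwarz inequality in $y$, the multiplier norm of $\Lambda(x-z)\breve h(x,z)$ is at most the supremum in the statement. The function $(1-\Lambda(t))/t$ and its derivative are in $L^2$, so it belongs to $\F L^1$. Hence $(1-\Lambda(x-z))\breve h(x,z)$ has multiplier norm $\lesssim\|h\|_\infty$. \bl

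\medskip

{\bf The remainder.} Let $\cD$ be the class of differentiable functions with $|f'(x)|\le\const(1+|x|)$. Let $K\in\bS_2$ and $B=A+K$. For $u,v$ in the common domain of $A$ and $B$, and for $C=A$ or $C=B$, consider the finite complex measure (see \cite{BS})
$$
d\mu_C(x,y)=\big(dE_C(x)K\,dE_A(y)u,v\big).
$$
The measure $(x+\ri)(y+\ri)\,d\mu_C$ is also finite, since it corresponds to the vectors $(A+\ri)u$ and $(C-\ri)v$. For $f\in\cD$ we define $R(f,A,K)$ as the form
$$
(u,v)\mapsto\iint\breve f\,d\mu_B-\iint\breve f\,d\mu_A.
$$
Its trace norm is by convention infinite unless it is the form of a trace class operator. For Lipschitz $f\in\cD$, and for matrices, it equals $f(B)-f(A)-Df(A)K$. This is \eqref{rem}, by \cite[Theorem 7.18]{KPSS}. For $f(x)=x^2$ it equals $K^2$, as in \cite{Pe2}.

Fix an even Schwartz function $\psi\ge0$ with $\int\psi=1$ and $\supp\F\psi\subset[-1,1]$, and put
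$$
f_\e(x)=\int_\R f(x-\e t)\psi(t)\,dt.
$$
For $f\in\cD$ and every $x$,
$$
f_\e'(x)=\int\frac{f(x-\e t)-f(x)}\e\psi'(t)\,dt\to f'(x)\quad\mbox{as }\e\to0.
$$
Thus $\breve f_\e\to\breve f$ everywhere, with the bound $\const(1+|x|+|y|)$. The forms $R(f_\e,A,K)$ therefore converge, and
\begin{equation}\label{fatou}
\|R(f,A,K)\|_{\bS_1}\le\liminf_{\e\to0}\|R(f_\e,A,K)\|_{\bS_1}.
\end{equation}

\medskip

{\bf The class $\OL_2$.} It consists of the differentiable functions with
$$
\|g\|_{\OL_2}=\sup_y\|\breve g(\cdot,y)\|_\OL<\infty.
$$
Comparing $\breve g(x,y)$ with $g'(x)$ and with $g'(y)$, we see that $g'$ is then Lipschitz. Mollification increases neither $\|\cdot\|_\OL$ nor $\|\cdot\|_{\OL_2}$.

We use the following results of \cite[\S\,2, Theorems 4.1 and 5.1]{CLSS}. Let $g\in C^2$ with $g''$ bounded. The triple operator integral
$$
\Gamma(g)=\iiint g^{[2]}\,dE_B\,K\,dE_A\,K\,dE_A
$$
is weakly continuous under bounded pointwise convergence of $g^{[2]}$. It equals $R(g,A,K)$ if $g'$ is bounded. If $g^{[2]}(x,y,z)=(a(x,y),b(y,z))$ with bounded Borel $\ell^2$-valued functions $a,b$, then
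$$
\|\Gamma(g)\|_{\bS_1}\le\sup\|a\|\sup\|b\|\cdot\|K\|^2_{\bS_2}\quad\mbox{and}\quad\trace\Gamma(g)=\int g''\eta\,dx.
$$
The next lemma puts these results in the form that we need.

\begin{lem}\label{end}
If $g\in\OL_2$, then $\|R(g,A,K)\|_{\bS_1}\le\|g\|_{\OL_2}\|K\|_{\bS_2}^2$. If in addition $g$ is smooth and $g^{(4)}$ is bounded, then \eqref{Kop} holds for $g$.
\end{lem}

\Pf By \eqref{fatou}, we may assume that $g$ is smooth and $g^{(4)}$ is bounded. Multiplying $g''$ by continuous cutoffs that increase to $1$ and passing to the limit, we get $R(g,A,K)=\Gamma(g)$.

Put $u_y=\breve g(\cdot,y)$, so that $\breve u_y(x,z)=g^{[2]}(x,y,z)$. Since $u_y-u_{y'}=(y-y')g^{[2]}(\cdot,y,y')$, \eqref{bes} gives $\|u_y-u_{y'}\|_\OL\le M|y-y'|$ with $M$ depending only on $g$. Let $y_n=2^{-n}\lfloor2^ny\rfloor$. Then
$$
u_y=u_{y_N}+\sum_{n>N}(u_{y_n}-u_{y_{n-1}}).
$$
Only countably many functions occur on the right as $y$ varies. Apply \eqref{fact} to each of them and take direct sums. This gives a Borel factorization of $g^{[2]}$ with $\|a\|^2,\|b\|^2\le\|g\|_{\OL_2}+2^{-N}M$. Now let $N\to\infty$. \bl

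\section{\bf The case of self-adjoint operators}

\begin{thm}\label{sa}
Let $f\in\cD$ and let $K$ be a self-adjoint operator in $\bS_2$. Then
$$
\sup_A\|R(f,A,K)\|_{\bS_1}\asymp\sum_{n\ge1}\Omega_f\big(s_n(K)\big).
$$
If the series diverges and $K$ has infinite rank, then $R(f,A,K)\notin\bS_1$ for some self-adjoint $A$.
\end{thm}

The proof rests on a comparison of $\Omega_f$ with two other quantities. Put
$$
\rho_f(\lambda)=\sup\|R(f,A,\lambda P)\|_{\bS_1},\qquad
k_f(t)=\inf_{f=h+g}\big(\|h\|_\OL+t\|g\|_{\OL_2}\big),
$$
where the supremum is over matrices $A$ and $P$ of all sizes. On $(0,\infty)$ the function $k_f$ is either identically infinite, or finite, concave and nondecreasing. In particular, $k_f(t)/t$ is nonincreasing.

\begin{thm}\label{equiv}
For $f\in\cD$ and $\delta>0$,
$$
\rho_f(\pm\delta)\asymp\Omega_f(\delta)\asymp\delta k_f(\delta)\asymp
\delta\|f-f_\delta\|_\OL+\delta^2\|f_\delta\|_{\OL_2}.
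$$
\end{thm}

We first prove two lemmas.

\begin{lem}\label{four}
Let $F$ be a differentiable matrix function on $\R$ whose derivative has polynomial growth. Suppose that $\|F(t+1)-F(t)-F'(t)\|_{\bS_1}\le\rho$ for all $t$. Then
$$
\|F'(t)-F'(s)\|_{\bS_1}\lesssim\rho(1+|t-s|).
$$
If $\supp\F F\subset[-1,1]$, then also $\|F''(t)\|_{\bS_1}\lesssim\rho$.
\end{lem}

\Pf Put $G=\Delta_1F-F'$ and $m(\xi)=e^{\ri\xi}-1-\ri\xi$, so that $\F G=m\F F$. The only real zero of $m$ is a double zero at $0$. For $|\tau|\le1$ the function $(e^{\ri\tau\xi}-1)(e^{\ri\xi}-1)/m(\xi)$ is smooth. Together with each of its derivatives it is $O((1+|\xi|)^{-1})$, uniformly in $\tau$. So it equals $\F\kappa_\tau$ with $\|\kappa_\tau\|_{L^1}\lesssim1$, and $\Delta_\tau\Delta_1F=\kappa_\tau*G$. As $F'=\Delta_1F-G$, we get $\|\Delta_\tau F'(t)\|_{\bS_1}\lesssim\rho$, which gives the first assertion.

For the second one, $F''=\kappa*G$, where $\F\kappa\in C_c^\infty$ equals $-\xi^2/m(\xi)$ near $[-1,1]$. \bl

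\begin{lem}\label{abs}
There is an absolute constant $L\ge1$ such that for all bounded $h\in\OL$ and all $\delta>0$,
$$
\delta\|h\|_\OL\lesssim\|h\|_\infty+\sup\|R(h,A,L\delta P)\|_{\bS_1}.
$$
The supremum is over all $P$ and all matrices $A$ with spectrum in an interval of length $2\delta$.
\end{lem}

\Pf By dilation, let $\delta=1$. Take any $L\ge1$ and denote the supremum by $\sigma$. Suppose that $\|A-yI\|\le1$ and put $A'=yP+(I-P)A(I-P)$. Then
$$
\|A-A'\|_{\bS_1}\le2\quad\mbox{and}\quad h(A'+LP)-h(A')=\big(h(y+L)-h(y)\big)P.
$$
Hence by \eqref{OL},
$$
L\|Dh(A)P\|_{\bS_1}\le\sigma+\|h(A+LP)-h(A)\|_{\bS_1}\le\sigma+2\|h\|_\infty+4\|h\|_\OL.
$$
For $A={\rm diag}(x_j)$ and $P=vv^*$ we have $Dh(A)P=\{v_j\breve h(x_j,x_k)\bar v_k\}$. So Lemma \ref{glue} gives
$$
\|h\|_\OL\le C\|h\|_\infty+CL^{-1}(\sigma+\|h\|_\OL)
$$
with an absolute $C\ge1$. Take $L=2C$. \bl

\medskip

{\bf Proof of Theorem \ref{equiv}.} By dilation, let $\delta=1$. The reflection $x\mapsto-x$ interchanges $\rho_f(1)$ and $\rho_f(-1)$ and preserves the last two quantities, so we may ignore $\rho_f(-1)$. Let $N(f)$ be either $\rho_f(1)$ or $\Omega_f(1)$. It is a translation invariant seminorm, and averaging gives $N(f_\e)\le N(f)$.

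First, $N(f)\le4k_f(1)$. For $\rho_f$ this follows from \eqref{OL} and Lemma \ref{end}. By \eqref{div}, $\Omega_h(1)\le4\|h\|_\OL$. Next, for $u=\breve g(\cdot,y)-g'(y)$ we have
\begin{equation}\label{ug}
\frac{T_yg(x)}{x-y+\ri}=u(x)-\frac{\ri u(x)}{x-y+\ri},
\end{equation}
and so $\Omega_g(1)\le3\|g\|_{\OL_2}$, again by \eqref{div}.

Now let $g=f*\psi$ and $h=f-g$. It remains to prove that $\|h\|_\OL+\|g\|_{\OL_2}\lesssim1$ whenever $N(f)\le1$. We have $N(g)\le1$ and $N(h)\le2$. By \eqref{loc} in one case, and by Lemma \ref{four} with $F=f$ in the other,
\begin{equation}\label{scal}
|f'(x)-f'(y)|\lesssim1+|x-y|.
\end{equation}
Since $\psi$ is even, it follows that
\begin{equation}\label{bd}
\|h\|_\infty+\|h'\|_\infty+\|g''\|_\infty+\|g'''\|_\infty+\|g^{(4)}\|_\infty\lesssim1.
\end{equation}

{\it The case $N(f)=\Omega_f(1)$.} Inequality \eqref{loc} for $h$, \eqref{bd} and Lemma \ref{glue} give $\|h\|_\OL\lesssim1$. The last term in \eqref{ug} is, up to sign,
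$$
\frac{\ri(x-y)}{x-y+\ri}\int_0^1(1-t)g''\big(y+t(x-y)\big)\,dt.
$$
By \eqref{bd}, this function of $x$ and its second derivative are bounded by an absolute constant. So \eqref{bes} and \eqref{ug} give $\|u\|_\OL\lesssim1$, that is, $\|g\|_{\OL_2}\lesssim1$.

{\it The case $N(f)=\rho_f(1)$.} By \eqref{bes}, $h_\e\in\OL$. Lemma \ref{four} for $F(t)=h_\e(A+tP)$ shows that $\|R(h_\e,A,LP)\|_{\bS_1}\lesssim1$. By Lemma \ref{abs}, $\|h_\e\|_\OL\lesssim1$. Letting $\e\to0$, we get $\|h\|_\OL\lesssim1$.

Next put $F(t)=g(A+tP)$. This is the value of the distribution $\F g/2\pi$, supported in $[-1,1]$, on the function $\xi\mapsto e^{\ri\xi(A+tP)}$. For complex $t$ the norm of this exponential is at most $e^{|\xi\operatorname{Im}t|}$. So $F$ is entire of exponential type at most $1$, and it has polynomial growth on $\R$. By the Paley--Wiener--Schwartz theorem and Lemma \ref{four}, $\|F''(0)\|_{\bS_1}\lesssim1$. For $A={\rm diag}(x_j)$ and $P=vv^*/\|v\|^2$, the Daletskii--Krein formula for $F''(0)$ turns this into
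\begin{equation}\label{quart}
\Big\|\Big\{v_j\bar v_k\sum_l|v_l|^2g^{[2]}(x_j,x_l,x_k)\Big\}_{j,k}\Big\|_{\bS_1}\lesssim\|v\|^4.
\end{equation}
Let $\|v\|=1$. Append a point $y$ to the $x_j$ and the coordinate $1$ to $v$. From the resulting matrix delete the new row and column, and subtract the original matrix. What is left is $\{v_jg^{[2]}(x_j,y,x_k)\bar v_k\}$. Thus $\|g^{[2]}(\cdot,y,\cdot)\|_\fM\lesssim1$ for all $y$, that is, $\|g\|_{\OL_2}\lesssim1$. \bl

\medskip

To treat all the singular values of $K$ at once, we use a version of the strong fundamental lemma of interpolation theory \cite{Cw}, \cite{BK}.

\begin{lem}\label{dec}
Let $f\in\OL_2$ and $t_0>0$. Then $f=g+u_0+\dots+u_J$ with $g\in\OL_2$, $u_j\in\OL\cap\OL_2$ and
$$
t\|g\|_{\OL_2}+\sum_j\min\big\{\|u_j\|_\OL,\,t\|u_j\|_{\OL_2}\big\}\lesssim k_f(t),\qquad0<t\le t_0.
$$
\end{lem}

\Pf Write $k=k_f$. If $k$ vanishes, then $f$ is affine by Theorem \ref{equiv}, and we take $g=f$. Let $k>0$. Given $t_j$, let $t_{j+1}$ be the largest $t\in(0,t_j)$, if there is one, with
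$$
k(t)\le k(t_j)/2\quad\mbox{and}\quad k(t)/t\ge2k(t_j)/t_j.
$$
At $t=t_{j+1}$ one of these is an equality. Since $k(t)/t\le\|f\|_{\OL_2}$, the process stops at some $t_J$. As $k(0+)=0$, we then have $k(t)/t\le2k(t_J)/t_J$ for all $t$. By Theorem \ref{equiv},
$$
\|f\|_{\OL_2}\le\liminf_{t\to0}\|f_t\|_{\OL_2}\lesssim k(t_J)/t_J.
$$
Put $g=f_{t_0}$, $u_j=f_{t_{j+1}}-f_{t_j}$ for $j<J$, and $u_J=f-f_{t_J}$. Let $m_j=k(t_j)\min\{1,t/t_j\}$. By Theorem \ref{equiv}, the term with $g$ is $\lesssim m_0$ and the term with $u_J$ is $\lesssim m_J$. For $j<J$ the term with $u_j$ is
$$
\lesssim\min\big\{k(t_j),\,tk(t_{j+1})/t_{j+1}\big\}\le2(m_j+m_{j+1}),
$$
where we used the equality at $t_{j+1}$. Finally, the sums of $m_j$ over $t_j\le t$ and over $t_j>t$ are dominated by geometric series, and each is at most $2k(t)$. \bl

\medskip

{\bf Proof of Theorem \ref{sa}.} Write $s_n=s_n(K)$. We may assume that $K\ne0$ and that $f$ is not affine.

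{\it The upper estimate.} Let $u\in\OL\cap\OL_2$. Split $K=K'+K''$, where $K'$ carries the eigenvalues $\lambda$ with $|\lambda|\|u\|_{\OL_2}>\|u\|_\OL$. Then
$$
R(u,A,K)=R(u,A,K'')+\big(u(A+K)-u(A+K'')\big)-Du(A)K'.
$$
By Lemma \ref{end} and \eqref{OL},
$$
\|R(u,A,K)\|_{\bS_1}\le2\sum_ns_n\min\big\{\|u\|_\OL,\,s_n\|u\|_{\OL_2}\big\}.
$$
For $f\in\OL_2$, take the decomposition of Lemma \ref{dec} with $t_0=\|K\|$. Apply the last inequality to each $u_j$ and Lemma \ref{end} to $g$. We obtain
\begin{equation}\label{up}
\|R(f,A,K)\|_{\bS_1}\lesssim\sum_ns_nk_f(s_n).
\end{equation}
For an arbitrary $f$ with finite $k_f$, we have $f_\e\in\OL_2$ and $k_{f_\e}\le k_f$. So \eqref{up} holds for $f$ by \eqref{fatou}. By Theorem \ref{equiv}, this is the required estimate.

{\it The lower estimate.} Choose an infinite orthonormal sequence $e_n$ with $Ke_n=\lambda_ne_n$ and $|\lambda_n|=s_n$. For each odd $n$ with $s_n>0$, take a number $c_n<\rho_f(\lambda_n)$. There is a matrix $A_n$, of some size $d_n$, with $\|R(f,A_n,\lambda_nP)\|_{\bS_1}>c_n$, where $P$ projects onto the first coordinate.

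Successively let $H_n$ be spanned by $e_n$ and by $d_n-1$ unused vectors with even indices, and regard $A_n$ as an operator on $H_n$. The matrix $R(f,A_n,X)$ depends continuously on $X$, and $\lambda_j\to0$. Hence these indices can be taken so large that $\|R(f,A_n,K|H_n)\|_{\bS_1}>c_n$. Let $A$ equal $A_n$ on $H_n$ and $0$ on the orthogonal complement of all the $H_n$. Each $H_n$ reduces $A$ and $K$, so
$$
\|R(f,A,K)\|_{\bS_1}\ge\sum c_n.
$$
By Theorem \ref{equiv} and the monotonicity of $tk_f(t)$,
$$
\sum_{n\ {\rm odd}}\rho_f(\lambda_n)\gtrsim\sum_n\Omega_f(s_n).
$$
This proves the lower estimate. If the series diverges and $K$ has infinite rank, the choice $c_n=\min\{1,\rho_f(\lambda_n)/2\}$ gives $\sum c_n=\infty$. \bl

\medskip

We turn to the trace formula. Let $\eta$ be Koplienko's function for the pair $(A,A+K)$.

\begin{thm}\label{tr}
Let $f\in\cD$, $K\in\bS_2$ and $\sum_n\Omega_f(s_n(K))<\infty$. Then for every self-adjoint $A$,
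$$
\trace R(f,A,K)=\lim_{\e\to0}\int_\R f_\e''\eta\,dx.
$$
If $f'$ is Lipschitz, the right-hand side equals $\int_\R f''\eta\,dx$.
\end{thm}

\Pf Let $K\ne0$. By Theorem \ref{equiv}, \eqref{scal} and Lemma \ref{end}, formula \eqref{Kop} holds for $f_\e$. So we have to show that $\trace R(f_\e,A,K)\to\trace R(f,A,K)$.

Suppose that $k_f(0+)=0$. We have $k_{f-f_\e}\le2k_f$ and
$$
k_{f-f_\e}(t)\le\|f-f_\e\|_\OL\lesssim k_f(\e)\to0.
$$
By \eqref{up} and dominated convergence, $\|R(f-f_\e,A,K)\|_{\bS_1}\to0$.

If $k_f(0+)>0$, then $K\in\bS_1$. Write $f=g+h$ with $g\in\OL_2$ and $h\in\OL$. The previous case applies to $g$. Since \eqref{LK} holds for operator Lipschitz functions \cite{Pe3},
$$
\trace R(h,A,K)=\int h'\xi\,dx-\trace h'(A)K.
$$
The same is true for $h_\e$, and $h_\e'\to h'$ boundedly at every point. So the traces converge.

If $f'$ is Lipschitz, then $f_\e''\to f''$ boundedly almost everywhere, which gives the last assertion. \bl

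\section{\bf The case of unitary operators}

In this section $\f$ is a function on $\T$ such that $f(x)=\f(e^{\ri x})$ is differentiable with bounded derivative. We put
$$
R_\T(\f,U,K)=\f(e^{\ri K}U)-\f(U)-D\f(U)(\ri KU),\qquad
D\f(U)X=\iint\breve\f\,dE_U\,X\,dE_U.
$$
For $\f\in C^1$ this is the operator from the introduction. Every unitary $V$ with $V-U\in\bS_2$ has the form $e^{\ri K}U$ with $K\in\bS_2$ and $\|K\|\le\pi$.

Define trigonometric polynomials $\f_\e$ by $\f_\e(e^{\ri x})=f_\e(x)$. They are averages of rotations of $\f$. Also, $\breve\f_\e\to\breve\f$ boundedly at every point, so $R_\T(\f_\e,U,K)\to R_\T(\f,U,K)$ in $\bS_2$.

\begin{thm}\label{un}
Let $K$ be a self-adjoint operator in $\bS_2$ with $\|K\|\le\pi$. Then
$$
\sup_U\|R_\T(\f,U,K)\|_{\bS_1}\asymp\sum_{n\ge1}\Omega_f\big(s_n(K)\big).
$$
If the series diverges and $K$ has infinite rank, then $R_\T(\f,U,K)\notin\bS_1$ for some unitary $U$. If it converges, then for every $U$, with Neidhardt's function $\eta$,
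$$
\trace R_\T(\f,U,K)=\lim_{\e\to0}\int_0^{2\pi}f_\e''\eta\,dx.
$$
If $f'$ is Lipschitz, this is formula \eqref{Nei}.
\end{thm}

For the lower estimate we need a counterpart of Theorem \ref{equiv}.

\begin{lem}\label{r1}
Let $\lambda\in\R$ and $0<\delta=|\lambda|\le\pi$. Suppose that $\|R_\T(\f,U,\lambda P)\|_{\bS_1}\le\rho$ for all unitary matrices $U$ and all $P$. Then $\delta^2\|\breve\f\|_\fM\lesssim\rho$ and $\Omega_f(\delta)\lesssim\rho$.
\end{lem}

\Pf The hypothesis passes to $\f_\e$, and the conclusions pass to the limit. So let $\f$ be a trigonometric polynomial.

Lemma \ref{four} applies to $F(t)=\f(e^{\ri t\lambda P}U)$. Since $F'$ has mean zero over the period $2\pi/\delta$, we get $\|F'(0)\|_{\bS_1}\lesssim\rho/\delta$. For $U={\rm diag}(\zeta_j)$ and $P=vv^*$ we have $F'(0)=\ri\lambda\{v_j\breve\f(\zeta_j,\zeta_k)\bar v_k\}U$. This proves the first inequality.

Put $\gamma=\f_\delta$, $\beta=\f-\gamma$, $g=f_\delta$ and $h=f-g$. Both $\gamma$ and $\beta$ satisfy the hypothesis with $2\rho$, so
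\begin{equation}\label{bg}
\|\breve\gamma\|_\fM+\|\breve\beta\|_\fM\lesssim\rho/\delta^2.
\end{equation}

The degree of $\gamma$ is at most $1/\delta$. Hence the frequencies of $t\mapsto\gamma(e^{\ri t\lambda P}U)$ lie in $[-1,1]$. By Lemma \ref{four}, its second derivative at $0$ has trace norm $\lesssim\rho$. This derivative equals
$$
-\lambda^2\Big\{v_j\bar v_k\Big(\breve\gamma(\zeta_j,\zeta_k)+2\sum_l|v_l|^2\zeta_l\gamma^{[2]}(\zeta_j,\zeta_l,\zeta_k)\Big)\Big\}U.
$$
By \eqref{bg} and the argument that follows \eqref{quart}, $\|\gamma^{[2]}(\cdot,\tau,\cdot)\|_\fM\lesssim\rho/\delta^2$ for all $\tau\in\T$. With $w(x)=e^{\ri x}$, the chain rule for divided differences is
$$
g^{[2]}(x,y,z)=\gamma^{[2]}(e^{\ri x},e^{\ri y},e^{\ri z})\breve w(x,y)\breve w(y,z)+\breve\gamma(e^{\ri x},e^{\ri z})w^{[2]}(x,y,z).
$$
Here $|\breve w|\le1$, and $\|w^{[2]}(\cdot,y,\cdot)\|_\fM\le1/2$ by the Hermite--Genocchi formula. Thus $\delta^2\|g\|_{\OL_2}\lesssim\rho$.

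The scalar case of Lemma \ref{four} gives $\|h\|_\infty\lesssim\rho$, as in \eqref{bd}. Let $A$ be a matrix with spectrum in an interval of length $2\delta$, and let $M=L\delta P$ with $L$ from Lemma \ref{abs}. By Lemma \ref{four}, $\|R_\T(\beta,e^{\ri A},M)\|_{\bS_1}\lesssim\rho$. Moreover,
$$
R(h,A,M)-R_\T(\beta,e^{\ri A},M)=\beta(e^{\ri(A+M)})-\beta(e^{\ri M}e^{\ri A})-D\beta(e^{\ri A})X,
$$
where $X=\ri\int_0^1(e^{\ri sA}Me^{-\ri sA}-M)\,ds\;e^{\ri A}$. By Duhamel's formula, both $X$ and $e^{\ri(A+M)}-e^{\ri M}e^{\ri A}$ have trace norm at most $\|AM-MA\|_{\bS_1}\le2L\delta^2$. Together with \eqref{bg}, this gives $\|R(h,A,M)\|_{\bS_1}\lesssim\rho$.

By Lemma \ref{abs}, $\delta\|h\|_\OL\lesssim\rho$. Theorem \ref{equiv} now gives $\Omega_f(\delta)\lesssim\rho$. \bl

\medskip

{\bf Proof of Theorem \ref{un}.} The lower estimate and the assertion on divergence follow from Lemma \ref{r1}. One repeats the direct sum construction in the proof of Theorem \ref{sa} with unitary blocks, and puts $U=I$ on the complement.

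For the upper estimate we may pass to $\f_\e$ and subtract a constant. So let $\f$ be a trigonometric polynomial with mean zero. Then $f_\pi=0$, and Theorem \ref{equiv} gives $\|f\|_\infty+\|f\|_\OL\lesssim k_f(\pi)$.

Fix real functions $\chi_1,\chi_2,a_1,a_2\in C^\infty(\T)$ such that $\chi_1+\chi_2=1$ and $e^{\ri a_j(\zeta)}=\zeta$ on $\supp\chi_j$. Then $\f=\sum_j\chi_j\cdot(f\circ a_j)$. Consider one term and drop the index. Put $V=e^{\ri K}U$, $A=a(U)$ and $Y=Da(U)(\ri KU)$. The operator $Y$ is self-adjoint. Expanding $b=a$ or $b=\chi$ in its Fourier series, we see that
$$
\|b(V)-b(U)\|_{\bS_2}\lesssim\|K\|_{\bS_2},\qquad\|R_\T(b,U,K)\|_{\bS_1}\lesssim\|K\|_{\bS_2}^2.
$$
The same expansion represents $Y$ as an absolutely convergent combination of the operators $U^jKU^l$. Therefore
\begin{equation}\label{maj}
\sum_{j\le n}s_j(Y)\lesssim\sum_{j\le n}s_j(K),\qquad n\ge1.
\end{equation}
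By the product and chain rules,
\begin{align*}
R_\T\big(\chi\cdot(f\circ a),U,K\big)
&=R_\T(\chi,U,K)f(A)+\big(\chi(V)-\chi(U)\big)\big(f(a(V))-f(A)\big)\\
&\quad+\chi(U)\big(f(a(V))-f(A+Y)\big)+\chi(U)R(f,A,Y).
\end{align*}
Note that $a(V)-A-Y=R_\T(a,U,K)$. So the first three terms have trace norm
$$
\lesssim k_f(\pi)\|K\|_{\bS_2}^2\le\pi\sum_ns_n(K)k_f(s_n(K)).
$$
The function $\Theta(t)=\int_0^tk_f(s)\,ds$ is convex and nondecreasing. It satisfies $\Theta(t)\asymp tk_f(t)$ and $\Theta(Ct)\le C^2\Theta(t)$ for $C\ge1$. By \eqref{up}, \eqref{maj} and the weak majorization inequality,
$$
\|R(f,A,Y)\|_{\bS_1}\lesssim\sum_n\Theta(s_n(Y))\lesssim\sum_n\Theta(s_n(K)).
$$
This proves the upper estimate.

Finally, \eqref{Nei} holds for $\f_\e$, and we pass to the limit as in Theorem \ref{tr}. If $k_f(0+)=0$, the upper estimate gives convergence in $\bS_1$. Otherwise $K\in\bS_1$. In that case $\breve\f$ is a Schur multiplier, by the upper estimate for rank one perturbations and Lemma \ref{r1}. So $\f$ is operator Lipschitz, and by \cite{AP4} there is $\xi\in L^1(\T)$, independent of $\f$, with
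$$
\trace R_\T(\f,U,K)=\int_\T\f'\xi\,d\zeta-\trace\big(\ri\f'(U)KU\big).
$$
It remains to use that $\f_\e'\to\f'$ boundedly at every point. \bl

\section{\bf The case of a prescribed modulus of continuity}

Let $\omega\not\equiv0$ be a continuous concave nondecreasing function on $[0,\infty)$ with $\omega(0)=0$. Every modulus of continuity is equivalent to a concave one. Denote by $C^{1,\omega}$ the class of functions with $|f'(x)-f'(y)|\le\const\,\omega(|x-y|)$, and define $\omega^\#$ by \eqref{sharp}. The function $\omega^\#$ is either finite everywhere or infinite everywhere.

\begin{thm}\label{mod}
Let $K\in\bS_2$ have infinite rank. The following are equivalent:

{\em(i)} $R(f,A,K)\in\bS_1$ for all $f\in C^{1,\omega}$ and all self-adjoint $A$;

{\em(ii)} $\sum_n\omega^\#(s_n(K))<\infty$.

\noindent If $\omega$ is constant on $[1,\infty)$ and $\|K\|\le\pi$, they are also equivalent to

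{\em(iii)} $R_\T(\f,U,K)\in\bS_1$ for all $\f$ with $\f(e^{\ri x})\in C^{1,\omega}$ and all unitary $U$.

\noindent Under {\em(ii)}, the trace formulae of Theorems {\em\ref{tr}} and {\em\ref{un}} hold for these functions.
\end{thm}

We have to estimate $\Omega_f$ from both sides. Put $W(r)=\int_0^r\omega(t)\,dt/t$. If $W$ is finite, it is concave, and $\omega\le W$.

\begin{lem}\label{mu}
If $|f'(x)-f'(y)|\le\omega(|x-y|)$, then $\Omega_f(\delta)\lesssim\omega^\#(\delta)$.
\end{lem}

\Pf After a dilation, a translation and subtraction of an affine function, we have to show that $\|G\|_\OL\lesssim\omega^\#(1)$, where $G(x)=f(x)/(x+\ri)$ and $f(0)=f'(0)=0$. Let $I_0=(-1,1)$ and $I_j=\{2^{j-1}\le|x|<2^j\}$ for $j\ge1$. We estimate $\breve G$ on the rectangles $I_j\times I_k$.

Let $u(x)=f(x)\theta(x/r)$, where $\theta$ is a fixed smooth cutoff equal to $1$ on $[-1,1]$. Then $\|u\|_\infty\lesssim r\omega(r)$, and $\|\Delta_t^2u\|_\infty\lesssim t\omega(t)$ for $t\le r$. So \eqref{bes} gives $\|f\|_{\OL([-r,r])}\lesssim W(r)$. Also $|G(z)|\le\omega(|z|)$. By \eqref{leib}, for $|j-k|\le1$ the norm of $\breve G$ on $I_j\times I_k$ is $\lesssim2^{-j}W(2^{j+1})\le2W(1)$. These three block diagonals therefore contribute $\lesssim W(1)$.

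By symmetry it remains to consider $j\ge k+2$. Put $a(x)=G(x)/x$ and $a(0)=0$. Then
$$
\breve G(x,z)=a(x)+\big(a(x)-a(z)\big)\sum_{m\ge1}(z/x)^m,\qquad
\sup_{I_j}|a|\lesssim\frac{\omega^\#(1)}{\log(j+2)}.
$$
The second term has norm $\lesssim2^{k-j}\omega^\#(1)$ on $I_j\times I_k$, and we sum over the diagonals $j-k=\const$.

For the first term, divide the indices into the groups $N_l=\{j:2^{2^l}\le j+2<2^{2^{l+1}}\}$, $l\ge0$. For $j\in N_l$ we have $|a|\lesssim2^{-l}\omega^\#(1)$ on $I_j$. The part where $j$ and $k+2$ lie in the same group is block diagonal. Its $l$th block is $a(x)$ times a triangular indicator of norm $\lesssim2^l$. The part where $j\in N_l$ and $k+2$ lies in an earlier group is a product of functions of one variable, and has norm $\lesssim2^{-l}\omega^\#(1)$. Summing the latter bounds over $l$ finishes the proof. \bl

\begin{lem}\label{ml}
{\em(a)} The function $f(x)=\int_0^x\omega(|s|)\,ds$ is in $C^{1,\omega}$, and for $0<\delta\le t$,
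$$
\Big\|\frac{f(x)}{x+\ri\delta}\Big\|_{\OL([-t,t])}\gtrsim\frac{\omega(t)}t\log\Big(2+\log\frac t\delta\Big).
$$

{\em(b)} There is $f\in C^{1,\omega}$ with $f(0)=f'(0)=0$ and $\|f\|_{\OL([0,\delta])}\gtrsim W(\delta)$ for $0<\delta\le1$.
\end{lem}

\Pf (a) As in \cite{AP2}, we test against the Hilbert transform. Let $b(x)=xf(x)/(x^2+\delta^2)$ be the real part of the function in question. It suffices to estimate $\nu=\|b\|_{\OL([-t,t])}$. The function $b$ is even, and $\omega(x)/4\le b(x)\le\omega(x)$ for $x\ge\delta$. In particular,
$$
4\nu\ge\omega(\delta)/\delta\ge\omega(t)/t.
$$
Let $x_j=2^j\delta$ for $0\le j<n$, where $2^{n-1}\delta\le t<2^n\delta$. The matrix $\Phi_{jk}=\breve b(x_j,-x_k)$ is antisymmetric, and for $j>k$,
$$
\Phi_{jk}=\frac{b(x_j)-b(x_k)}{x_j+x_k}\ge\frac{\omega(t)}{8t}-2^{k-j}\frac{\omega(\delta)}\delta.
$$
The matrix $\{1/(j-k)\}_{j\ne k}$ has operator norm at most $\pi$. Hence, with an absolute $c>0$,
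$$
\pi\nu\ge\frac1n\sum_{j\ne k}\frac{\Phi_{jk}}{j-k}\ge c\,\frac{\omega(t)}t\log n-2\frac{\omega(\delta)}\delta.
$$
The two lower bounds for $\nu$ give (a).

(b) Let $q=1/64$ and $c_k=(-1)^k\omega(q^k)$. On the Cantor set $E$ of points $x=\sum_{k\ge1}\e_kq^k$, $\e_k\in\{0,1\}$, put $f(x)=\sum_k\e_kc_kq^k$. If $x,z\in E$ first differ in the $k$th digit, then $|x-z|\ge q^k/2$ and
$$
|f(x)-f(z)|\le2q^k\omega(q^k)\le8|x-z|\omega(|x-z|).
$$
By Whitney's theorem, $f$ extends to a function in $C^{1,\omega}$ with $f'=0$ on $E$. One can take on each bounded gap the cubic interpolant with zero derivative at the ends.

Restrict $\breve f$ to the $2^{n-m+1}$ points whose digits vanish for $k\notin[m,n]$. Let $\Phi(x,z)=c_k$ if $x$ and $z$ first differ in the $k$th digit, and $\Phi(x,x)=0$. Consider the vector equal to $(-1)^{\e_k}$ on the points with prescribed $\e_m,\dots,\e_{k-1}$ and to $0$ elsewhere. It is an eigenvector of $\Phi$ with eigenvalue
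$$
-2^{n-k}c_k+\sum_{k<l\le n}2^{n-l}c_l.
$$
The alternating sum here is zero or has the sign of $-c_k$. So the eigenvalue has modulus at least $2^{n-k}\omega(q^k)$. There are $2^{k-m}$ such vectors for each $k$, and they are all orthogonal. Therefore
$$
\|\Phi\|_\fM\ge2^{m-n-1}\|\Phi\|_{\bS_1}\ge\frac12\sum_{k=m}^n\omega(q^k).
$$

The pairs that first differ in the $k$th digit form rectangles with disjoint sides. On each of them,
$$
\breve f(x,z)-\Phi(x,z)=\frac{d(x)-d(z)}{\pm q^k+r(x)-r(z)},
$$
where $r(x)=\sum_{l>k}\e_lq^l$ and $d(x)=\sum_{l>k}\e_l(c_l-c_k)q^l$. We have $|r|\le2q^{k+1}$ and $|d|\le4q^{k+1}\omega(q^k)$. By the Neumann series, the multiplier norm of this quotient is at most $16q\,\omega(q^k)=\omega(q^k)/4$. Summing over $k$ and letting $n\to\infty$, we obtain
$$
\|f\|_{\OL([0,2q^m])}\ge\frac14\sum_{k\ge m}\omega(q^k)\gtrsim W(q^m).
$$
Now take the least $m\ge1$ with $2q^m\le\delta$. \bl

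\medskip

{\bf Proof of Theorem \ref{mod}.} By Lemma \ref{mu} and Theorems \ref{sa}, \ref{tr} and \ref{un}, condition (ii) implies all the other assertions.

Suppose that (i) holds. By Theorem \ref{sa}, $\sum_n\Omega_f(s_n(K))<\infty$ for both functions of Lemma \ref{ml}. For $\delta\le1$, the modulus $\Omega_f(\delta)$ of the function in (a) dominates the second term of \eqref{sharp}. By \eqref{loc}, that of the function in (b) dominates the first term. This gives (ii).

If $\omega$ is constant on $[1,\infty)$ and $\delta\le1$, the supremum in \eqref{sharp} is comparable with the supremum over $\delta\le t\le1$. So only the values of the two functions on $[-1,1]$ matter. Multiply them by a smooth cutoff supported in $[-2,2]$ and equal to $1$ on $[-1,1]$, and extend them $2\pi$-periodically. Theorem \ref{un} then shows that (iii) implies (ii). \bl

\medskip

{\bf Examples.} Let $\omega$ be constant on $[1,\infty)$, and let $t,\delta\to0$. The constants here depend on $\omega$. If $\omega(t)\sim(\log\frac1t)^{-\alpha}$, then $\omega^\#(\delta)$ is of order $\delta(\log\frac1\delta)^{1-\alpha}$ for $\alpha>1$, and is infinite for $0<\alpha\le1$. If $\omega(t)\sim t(\log\frac1t)^\alpha$ with $\alpha\ge0$, then $\omega^\#(\delta)$ is of order $\delta^2(\log\frac1\delta)^\alpha\log\log\frac1\delta$.

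\begin{cor}
Let $1<p<2$ and let $\f$ and $f$ be as in {\em\S\,4}. Then $R_\T(\f,U,K)\in\bS_1$ for all unitary $U$ and all $K\in\bS_p$ with $\|K\|\le\pi$ if and only if $f'$ is H\"older of order $p-1$. In this case the trace formula of Theorem {\em\ref{un}} holds.
\end{cor}

\Pf For $\omega(t)=t^{p-1}$ we have $\omega^\#(\delta)=C_p\delta^p$. So sufficiency follows from Lemma \ref{mu} and Theorem \ref{un}.

If $f'$ is not H\"older of order $p-1$, then by \eqref{loc} there are $\delta_j$ with $\delta_j^p\le2^{-j}$ and $\Omega_f(\delta_j)\ge2^j\delta_j^p$. Let $K$ have the eigenvalues $\delta_j$, each repeated $\lceil2^{-j}\delta_j^{-p}\rceil$ times. Then $K\in\bS_p$, and the series in Theorem \ref{un} diverges. \bl

\section{\bf Open problems}

Two questions are not settled by our arguments.

\medskip

{\bf Problem 1.} Does \eqref{main} have an analogue for Taylor remainders of order $m\ge3$?

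\medskip

{\bf Problem 2.} What replaces $\Omega_f$ if the spectrum of $A$ is required to lie in a given closed set? Our lower estimates use all translates of $A$.

\end{document}
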